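\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bakry-\'Emery curvature and the Myers constant on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known diameter bounds for graphs satisfying $CD(K,n)$ contain $n$ where the Riemannian theorem of Myers has $n-1$. For the combinatorial diameter and all $n\geq2$, we prove a bound with $n-1$, which strictly improves those of Liu, M\"unch and Peyerimhoff and of Huang and Yang. For the resistance diameter, we prove the bound $\pi\sqrt{(n-1)/K}$ up to an error that vanishes with the edge length, and we show that this constant is optimal. Without any condition on the edges, we lower $n$ to $n-4/5+2/n$ for $n\geq5$, and to $23n/25$ for smaller $n$.
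\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Myers \cite{Myers}, a complete connected $n$-dimensional manifold with Ricci curvature at least $K>0$ has diameter at most $\pi\sqrt{(n-1)/K}$. Bakry and Ledoux \cite{BL96} obtained the same constant for diffusion operators satisfying the curvature-dimension condition $CD(K,n)$ of \cite{BE}. Their proof depends on the chain rule, which graph Laplacians do not have.

For graphs with maximal vertex degree $D$, Liu, M\"unch and Peyerimhoff \cite{LMP} proved
\begin{equation}\label{eq:LMP}
\diam_d(G)\leq\frac{2D}K\qquad\text{and}\qquad \diam_\rho(G)\leq\pi\sqrt{\frac nK},
\end{equation}
where $d$ is the combinatorial metric and $\rho$ the resistance metric. Huang and Yang \cite{HY} refined the second estimate by taking vertex degrees into account. Their bound returns to $\pi\sqrt{n/K}$ as the degrees grow, and this constant also appears under other discrete curvature conditions \cite{KLMP,Weber}. In this article we go below it.

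\subsection{Organization of the paper and main results}
Subsection~1.2 fixes the notation and collects some standard estimates. Section~2 starts with a decay estimate for the heat semigroup and then gives three diameter bounds under $CD(K,n)$ with $K>0$.

The first (Theorem~\ref{thm:comb}) holds for $n\geq2$ and reads
$$
\diam_d(G)\leq\frac{\arctan\big(Q/(n-1)\big)}{\arctan(1/Q)},\qquad Q:=\sqrt{\frac{2D(n-1)}K-1}.
$$
The right hand side is smaller than both $2D/K$ and $\pi\sqrt{D(n-1)/(2K)}$.

The second (Theorem~\ref{thm:mesh}) also holds for $n\geq 2$. If $h$ is the largest $\rho$-length of an edge and $R:=\sqrt{(n-1)/K}$, then
$$
\diam_\rho(G)\leq\pi R+6h+4h\log(1+R/h).
$$

The third (Theorem~\ref{thm:general}) has the hypotheses of \cite[Theorem~2.4]{LMP} and no error term:
\begin{equation}\label{eq:N}
\diam_\rho(G)\leq\pi\sqrt{\frac{N(n)}K},\qquad
N(n):=\begin{cases} n-\frac45+\frac2n&\text{if } n\geq5,\\[2pt] \frac{23}{25}\,n&\text{if } n\leq5.\end{cases}
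\end{equation}

In Subsection~2.5 we show that the term $\pi R$ is optimal for every $n\geq2$. In particular, no number below $n-1$ can replace $N(n)$. We do not prove that $\diam_\rho(G)\leq\pi R$ holds without an error term. Subsection~2.6 compares our results with earlier ones and states what remains open.

\subsection{Setup and notations}
We use the conventions of \cite{LMP}. A graph $G=(V,w,m)$ has a countable vertex set $V$, symmetric edge weights $w\geq0$ with $w(x,x)=0$, and a vertex measure $m>0$. We write $x\sim y$ if $w(x,y)>0$. All graphs are connected and locally finite and have at least two vertices. With $q_{xy}:=w(x,y)/m(x)$, put
$$
\Delta f(x):=\sum_yq_{xy}(f(y)-f(x)),\qquad \Deg(x):=\sum_yq_{xy},\qquad D:=\sup_x\Deg(x).
$$
The heat semigroup is denoted by $P_t$.

\begin{defn}[Curvature]
Let $2\Gamma(f,g):=\Delta(fg)-f\Delta g-g\Delta f$ and $\Gamma f:=\Gamma(f,f)$, and let $\Gamma_2f:=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)$. The condition $CD(K,n)$ means that $\Gamma_2f\geq K\Gamma f+\frac1n(\Delta f)^2$ for all $f:V\to\IR$. Throughout, $K>0$ and $n<\infty$.
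\end{defn}

\begin{defn}[Metrics]
We let $d(x,y)$ be the least number of edges in a path from $x$ to $y$, and $\rho(x,y):=\sup\{f(y)-f(x):\Gamma f\leq1\}$. The corresponding diameters are $\diam_d(G)$ and $\diam_\rho(G)$.
\end{defn}

\begin{rem}\label{rem:finite}
We state our theorems for finite graphs, and this covers both settings of \cite{LMP}. If $D<\infty$, then $G$ is finite by the first bound in \eqref{eq:LMP}. The second bound is proved for complete graphs with $\inf m>0$. Completeness provides finitely supported functions $\eta_k\to1$ with $\Gamma\eta_k\leq1/k$. If $V$ were infinite, each $\eta_k$ would vanish somewhere, and we would get the contradiction $|\eta_k|\leq\diam_\rho(G)/\sqrt k\to0$.
\end{rem}

Dividing $m$ by $c>0$ multiplies $\Delta$, $K$ and $D$ by $c$, and multiplies $\rho$ by $c^{-1/2}$. We may therefore normalize $K$ as we like. We write $\bar f$ for the mean of $f$ with respect to $m$, and $\lambda_1$ for the least positive eigenvalue of $-\Delta$.

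\begin{lemma}[Standard estimates]\label{lem:standard}
Let $G$ be a finite graph satisfying $CD(K,n)$. Then $n>1$ and $nK/(n-1)\leq\lambda_1\leq2D$. If $\Gamma f\leq1$, then
$$
\Gamma P_tf\leq e^{-2Kt},\qquad |P_tf-f|\leq\sqrt{2nt},\qquad P_t(f^2)-(P_tf)^2\leq2t.
$$
\end{lemma}

\begin{proof}
Averaging $CD(K,n)$ for an eigenfunction gives $\lambda_1^2\geq K\lambda_1+\lambda_1^2/n$. The bound $\lambda_1\leq2D$ follows from $\|\Delta f\|_\infty\leq2D\|f\|_\infty$. By \cite[Lemma~2.3]{LMP},
$$
\Gamma P_tf+\frac{1-e^{-2Kt}}{Kn}(\Delta P_tf)^2\leq e^{-2Kt}P_t\Gamma f.
$$
This gives the gradient bound. It also gives $|\partial_tP_tf|^2\leq n/(2t)$, and we integrate the square root of this. Finally, $P_t(f^2)-(P_tf)^2=2\int_0^tP_s\Gamma P_{t-s}f\,ds$.
\end{proof}

\section{Bonnet-Myers with a smaller dimension term}

All our bounds come from the classical interpolation $P_s\big((P_{t-s}f)^2\big)$, which we treat as a function of both $s$ and $t$. The condition $CD(K,n)$ then becomes a linear parabolic inequality, and no chain rule is needed. As in the proof of the Li-Yau inequality in \cite{BL06}, we bound the square in the dimension term from below by a tangent line. Testing with the sine of a Lipschitz function goes back to \cite{BL96}. The quantity $\Gamma\varphi+\varphi^2$ is familiar from eigenfunction estimates \cite{ZY} and as the squared gradient of $r\varphi$ on a cone \cite{Ketterer}.

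\subsection{A decay estimate for the heat semigroup}

\begin{lemma}[Decay estimate]\label{lem:decay}
Let $G$ be a finite graph satisfying $CD(n-1,n)$ with $n\geq2$, and let $0\leq\eps\leq1/D$. Suppose that $\bar\varphi=0$ and
$$
\Gamma\varphi+\eps\varphi\Delta\varphi+\varphi^2\leq b
$$
on $V$ for a constant $b$. Then, with $\gamma:=1+\frac12n(n-2)\eps$, we have for all $t\geq0$
$$
(P_t\varphi)^2\leq\frac b\gamma\,e^{-2nt}.
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:standard} gives $\lambda_1\geq n$ and $n\eps\leq2$, so $\eps\leq1$. We may assume $\lambda_1>n$. Indeed, we can replace $(\Delta,\eps)$ by $(c\Delta,\eps/c)$ with $c>1$, adjust $b$, and let $c\to1$ at the end.

Fix $x\in V$. For $0\leq s\leq t$, put $g:=P_{t-s}\varphi$ and $A(s,t):=P_s(g^2)(x)$. Subscripts on $A$ and similar functions denote partial derivatives. We have
$$
A_s=2P_s\Gamma g(x),\qquad A_{ss}=4P_s\Gamma_2g(x),\qquad A_t=2P_s(g\Delta g)(x).
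$$
We use the inequality $(\Delta g)^2\geq-2ng\Delta g-n^2g^2$ twice. Together with $CD(n-1,n)$, it gives \eqref{eq:pde} below. Together with the Cauchy-Schwarz estimate $2\Gamma g\geq\eps(\Delta g)^2$, it gives \eqref{eq:left}. The hypothesis on $\varphi$ gives \eqref{eq:right}.
\begin{align}
\mathcal LA&:=A_{ss}-2(n-1)A_s+4A_t+4nA\geq0&&\text{for }0\leq s\leq t,\label{eq:pde}\\
\mathcal MA&:=A_s+n\eps A_t+n^2\eps A\geq0&&\text{for }s=0,\label{eq:left}\\
\mathcal NA&:=A_s+\eps A_t+2A\leq2b&&\text{for }s=t.\label{eq:right}
\end{align}

Next we construct a barrier. Let $c_0:=(1+n^2\eps/2)/(n+1)$, which lies in $(0,1]$, and put
$$
B^0(s,t):=e^{-2nt}\big(c_0e^{2ns}+(1-c_0)e^{-2s}\big).
$$
Then $\mathcal LB^0=0$, and $\mathcal MB^0=0$ for $s=0$. For $s=t$ we have $B^0\leq1$ and $\mathcal NB^0=2+n^2\eps-2n\eps B^0\geq2\gamma$. Fix $\delta>0$ and let $B:=(1+\delta e^{-t})B^0$. Since $\eps\leq1\leq\gamma$, we obtain
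$$
\mathcal LB<0,\qquad \mathcal MB\leq0\ \text{ for }s=0,\qquad \mathcal NB\geq2\gamma\ \text{ for }s=t.
$$

We claim that
\begin{equation}\label{eq:infinity}
\limsup_{t\to\infty}\ \max_{0\leq s\leq t}A/B\leq b/\gamma.
\end{equation}
Averaging the hypothesis over $V$ gives $b\geq(n+1-n\eps)\overline{\varphi^2}$. Also $c_0(n+1-n\eps)\geq\gamma$, so $0\leq\overline{\varphi^2}/c_0\leq b/\gamma$. Write $\tau:=t-s$ and note that $B\geq c_0e^{-2n\tau}$. Since $A\leq Ce^{-2\lambda_1\tau}$ for a constant $C$, the ratio $A/B$ tends to zero as $\tau\to\infty$, uniformly in $s$. For bounded $\tau$ and $s\to\infty$, the function $A$ converges uniformly to $\overline{(P_\tau\varphi)^2}\leq e^{-2n\tau}\overline{\varphi^2}$. This proves \eqref{eq:infinity}.

Suppose now that $M:=\sup A/B>b/\gamma$. By \eqref{eq:infinity}, the function $U:=A-MB\leq0$ vanishes at some point $(s,t)$. We have $\mathcal LU>0$ there, and we distinguish four cases.

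If $0<s<t$, then $U_s=U_t=0$ and $U_{ss}\leq0$, which contradicts $\mathcal LU>0$.

If $0=s<t$, then $U_t=0$ and $U_s\leq0$. Since $\mathcal MU\geq0$, we get $U_s=0$. Hence $U_{ss}\leq0$, and we reach the same contradiction.

If $0<s=t$, then $U_s+U_t=0$ and $U_t\leq0$. So $\mathcal NU=-(1-\eps)U_t\geq0$.

If $s=t=0$, then $U_t\leq0$, and $\mathcal MU\geq0$ gives $\mathcal NU\geq-(n-1)\eps U_t\geq0$.

In the last two cases $2b\geq\mathcal NA\geq M\mathcal NB\geq2\gamma M$, which is again a contradiction. Therefore $A\leq(b/\gamma)B$. Setting $s=0$ and letting $\delta\to0$ proves the lemma.
\end{proof}

\subsection{Combinatorial diameter bounds}
The term $\eps\varphi\Delta\varphi$ in Lemma~\ref{lem:decay} absorbs the failure of the chain rule for the sine of the combinatorial distance.

\begin{theorem}[Combinatorial diameter]\label{thm:comb}
Let $G$ be a finite graph satisfying $CD(K,n)$ with $n\geq2$, and put $Q:=\sqrt{2D(n-1)/K-1}$. Then
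$$
\diam_d(G)\leq\frac{\arctan\big(Q/(n-1)\big)}{\arctan(1/Q)}.
$$
\end{theorem}

\begin{proof}
The condition $CD(K,n)$ weakens as $n$ grows, so by continuity we may assume $n>2$. We normalize $K=n-1$ and put $\eps:=1/D$, so that $\eps\leq1$. Define $\alpha\in(0,\pi/2]$ by $\cos\alpha=1-\eps$. Then
$$
Q^2=2D-1,\qquad \alpha=2\arctan(1/Q),\qquad (\pi-\alpha)/2=\arctan Q.
$$

Fix $x_0\in V$. For $c\in\IR$, let $\theta(x)$ be the point of the interval $[-\arctan Q,\arctan Q]$ nearest to $\alpha(d(x_0,x)-c)$, and let $\varphi:=\sin\theta$. By the intermediate value theorem, we can choose $c$ so that $\bar\varphi=0$. Note that $\varphi^2\leq\cos^2(\alpha/2)=1-\eps/2$.

Let $x\sim y$, and write $u:=\varphi(x)$ and $v:=\varphi(y)$. We have $|\theta(x)-\theta(y)|\leq\alpha$ and $|\theta(x)+\theta(y)|\leq\pi-\alpha$. The product formula for a difference of sines therefore gives
$$
\sin(\theta(x)-\alpha)\leq v\leq\sin(\theta(x)+\alpha).
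$$
The expression $u^2+v^2-2uv\cos\alpha$ is convex in $v$ and equals $\sin^2\alpha=\eps(2-\eps)$ at both ends of this interval. Hence
$$
\tfrac12(v-u)^2+\eps u(v-u)=\tfrac12(u^2+v^2-2uv\cos\alpha)-\eps u^2\leq\eps\big(1-\tfrac\eps2-u^2\big).
$$
The right hand side is non-negative. We multiply by $q_{xy}$, sum over $y$ and use $\eps\Deg(x)\leq1$ to obtain
$$
\Gamma\varphi+\eps\varphi\Delta\varphi+\varphi^2\leq1-\eps/2.
$$
Lemma~\ref{lem:decay} at $t=0$ now yields
$$
\sin^2\theta\leq\frac{1-\eps/2}{1+n(n-2)\eps/2}=\frac{Q^2}{Q^2+(n-1)^2}.
$$
That is, $|\theta|\leq\arctan\big(Q/(n-1)\big)<\arctan Q$. So the truncation in the definition of $\theta$ is never active. For every $y\in V$ we conclude that
\[
\alpha\,d(x_0,y)=\theta(y)-\theta(x_0)\leq2\arctan\big(Q/(n-1)\big).\qedhere
\]
\end{proof}

A single edge with unit weights satisfies $CD(2-2/n,n)$ and has $Q^2=n-1$. It gives equality for every $n\geq2$. As $n\to\infty$ with $K$ and $D$ fixed, the bound tends to $2D/K$, which is attained by hypercubes \cite{LMP}.

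\subsection{Resistance diameter bounds for short edges}

\begin{theorem}[The Myers constant]\label{thm:mesh}
Let $G$ be a finite graph satisfying $CD(K,n)$ with $n\geq2$. Put $R:=\sqrt{(n-1)/K}$ and $h:=\max_{x\sim y}\rho(x,y)$. Then
$$
\diam_\rho(G)\leq\pi R+6h+4h\log(1+R/h).
$$
\end{theorem}

\begin{proof}
We normalize $K=n-1$, so that $R=1$. If $h\geq1/10$, the error term exceeds $1.5>\pi(\sqrt2-1)$, and the claim follows from \eqref{eq:LMP}. So let $h<1/10$, and put $\theta_1:=\arccos(2h)$.

Let $\theta:\IR\to[-\theta_1,\theta_1]$ be the odd function that solves $\theta'=1-h/\cos\theta$ until it reaches $\theta_1$, say at the point $\ell$, and is constant from there on. Since $\cos\theta-h\geq\frac12\cos\theta$,
\begin{equation}\label{eq:ell}
\ell=\theta_1+\int_0^{\theta_1}\frac{h\,d\vartheta}{\cos\vartheta-h}\leq\frac\pi2-2h+2h\log\frac1h.
\end{equation}
Let $\psi:=\sin\theta$. Then $0\leq\psi'\leq\cos\theta-h$ away from $\pm\ell$, and $\theta$ is $1$-Lipschitz. This has two consequences:
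\begin{align}
|\psi(r')-\psi(r)|&\leq|r'-r|\cos\theta(r)&&\text{if }|r'-r|\leq h,\label{eq:psi1}\\
\psi(\ell-z)&\geq\sqrt{1-4h^2}-hz-z^2/2&&\text{if }z\geq0.\label{eq:psi2}
\end{align}

Let $\Gamma f\leq1$. After adding a constant to $f$, we may assume that $\varphi:=\psi\circ f$ has mean zero. Along an edge, $f$ changes by at most $h$. So \eqref{eq:psi1} gives $\Gamma\varphi\leq1-\varphi^2$, and Lemma~\ref{lem:decay} with $\eps=0$ gives $|P_t\varphi|\leq e^{-nt}$.

Suppose that $f(x)\geq\ell+5h$ for some $x$, and take $t:=25h^2/(2n)$. By Lemma~\ref{lem:standard}, $P_tf(x)\geq\ell$, and $f$ has variance at most $2t\leq12.5h^2$ under the probability measure $P_t(x,\cdot)$. Thus $Z:=(\ell-f)_+\leq(P_tf(x)-f)_+$ satisfies
$$
P_t(Z^2)(x)\leq12.5h^2,\qquad P_tZ(x)\leq\tfrac12\sqrt{12.5}\,h\leq1.8h.
$$
By \eqref{eq:psi2},
$$
P_t\varphi(x)\geq1-(2.1+1.8+6.25)h^2>1-11h^2>e^{-12.5h^2}=e^{-nt},
$$
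which is a contradiction. Hence $f<\ell+5h$, and likewise $-f<\ell+5h$. Therefore $\diam_\rho(G)\leq2\ell+10h$, and \eqref{eq:ell} gives the claim.
\end{proof}

\subsection{Resistance diameter bounds in general}
When edges are long, we cannot afford to compose $f$ with a sine. Instead we keep a variance term that is lost in \cite{LMP} when Jensen's inequality is applied. We begin with the auxiliary function that defines our weight.

For $p\in[0,1)$ and $z\in[0,1]$, write $q:=1-p$ and $u:=1-pz$. Define $\eta(z,p)$ by
\begin{equation}\label{eq:eta}
\eta_{zz}=F:=\frac{1-z-qz}{u^2},\qquad\eta(0,p)=\eta(1,p)=0,
\end{equation}
and put $S:=(1-z)\eta_z-q\eta+pq\,\eta_p$. Brackets $\langle\cdot\rangle$ denote the mean over $p\in(0,1)$ for the arcsine law $dp/(\pi\sqrt{pq})$, and $S_-:=\max(-S,0)$.

\begin{lemma}[The auxiliary function]\label{lem:eta}
We have
$$
\eta_z\geq-2,\qquad\langle\eta_z(0,\cdot)\rangle=-\frac25,\qquad\Big\langle\int_0^1\frac{S_-}u\,dz\Big\rangle\leq\frac12.
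$$
\end{lemma}

\begin{proof}
With the Green function $k(z,\zeta):=\min(z,\zeta)-z\zeta$, we have
$$
\eta=-\int_0^1kF\,d\zeta,\qquad\eta_z=\int_0^z\zeta F\,d\zeta-\int_z^1(1-\zeta)F\,d\zeta.
$$
Inside integrals over $\zeta$, we write $a:=1-\zeta$ and $u=1-p\zeta=a+q\zeta$. Then
$$
F=\frac{a-q\zeta}{u^2}=\frac1u-\frac{2q\zeta}{u^2},\qquad F_p=\frac{\zeta(3a-q\zeta)}{u^3}.
$$
Since $aF\leq1$, $\zeta F\geq-q/u^2$ and $\int_0^1qu^{-2}d\zeta=1$, we get $\eta_z\geq-2$.

We have $u=ap+q$. Differentiating $\langle(ap+\beta q)^{-1}\rangle=(a\beta)^{-1/2}$ in $a$ and $\beta$ at $\beta=1$ gives
$$
\Big\langle\frac1u\Big\rangle=a^{-1/2},\quad\Big\langle\frac q{u^2}\Big\rangle=\frac12a^{-1/2},\quad\Big\langle\frac{q^2}{u^3}\Big\rangle=\frac38a^{-1/2},\quad\Big\langle\frac{pq}{u^3}\Big\rangle=\frac18a^{-3/2}.
$$
Hence $\langle F\rangle=a^{1/2}$ and $\langle\eta_z(0,\cdot)\rangle=-\int_0^1a^{3/2}d\zeta=-2/5$.

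For the last claim, we write
$$
S=(1-z)\eta_z+\int_0^1k\,q(F-pF_p)\,d\zeta
$$
and estimate the two summands separately, using $1-pz\geq1-z$. As $\int_0^1\eta_z\,dz=0$ and $|F|\leq1/u$, the first contributes at most
$$
\Big\langle\frac12\int_0^1|\eta_z|\,dz\Big\rangle\leq\int_0^1\zeta a\,\langle|F|\rangle\,d\zeta\leq\int_0^1\zeta a^{1/2}d\zeta=\frac4{15}.
$$
For the second, we note that $q(F-pF_p)\geq-\zeta(q^2+3apq)/u^3$. This lower bound has mean $-\frac34\zeta a^{-1/2}$. Moreover, $\int_0^1k(z,\zeta)(1-z)^{-1}dz=a\log(1/a)$. So the second summand contributes at most
$$
\frac34\int_0^1(1-a)a^{1/2}\log\frac1a\,da=\frac{16}{75}.
$$
The total is $12/25<1/2$.
\end{proof}

\begin{theorem}[Resistance diameter]\label{thm:general}
Let $G$ be a finite graph satisfying $CD(K,n)$, and let $N(n)$ be as in \eqref{eq:N}. If $\Gamma f\leq1$, then $|f-\bar f|\leq\frac\pi2\sqrt{N(n)/K}$. In particular,
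$$
\diam_\rho(G)\leq\pi\sqrt{\frac{N(n)}K}.
$$
\end{theorem}

\begin{proof}
We normalize $K=1/2$ and put $\eps:=\min(2/n,2/5)$. Fix $x\in V$. For $0\leq s\leq t$, let $\tau:=t-s$ and $g:=P_\tau f$, and define
$$
E:=P_s\Gamma g(x),\qquad A:=P_s(g^2)(x)-(P_tf(x))^2,\qquad v(t):=\partial_tP_tf(x).
$$
Then $0\leq E\leq e^{-\tau}$ by Lemma~\ref{lem:standard}, and $A=2\int_0^sE(s',t)\,ds'$.

Under $P_s(x,\cdot)$, the function $g$ has variance $A$, the function $\Delta g$ has mean $v$, and their covariance is $A_t/2$. For any $\lambda\in\IR$, the variance of $\Delta g+\lambda g$ is non-negative. So the variance of $\Delta g$ is at least $-\lambda A_t-\lambda^2A$. Since $E_s=2P_s\Gamma_2g(x)$ and $\eps\leq2/n$, the condition $CD(1/2,n)$ gives
\begin{equation}\label{eq:E}
E_s\geq E+\frac2nv^2-\eps(\lambda A_t+\lambda^2A).
\end{equation}

We now choose
$$
p:=1-e^{-t},\qquad q=e^{-t},\qquad z:=\frac{1-e^{-\tau}}p,\qquad\lambda:=\frac1{2p},
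$$
so that $u=1-pz=e^{-\tau}$. As a weight, we take
$$
W(s,t):=\sqrt{pq}\,e^\tau\omega(z,p),\qquad\omega:=z+\eps\eta.
$$
Lemma~\ref{lem:eta} gives $\omega_z>0$, and hence $0\leq\omega\leq1$. We have $W(t,t)=0$ and $W(0,t)=\sqrt{p/q}$. Using $z_s=-u/p$, $z_t=(1-z)/p$ and $p_t=q$, we compute
\begin{align*}
-W_s&=\sqrt{q/p}\;e^\tau(p\omega+u\omega_z)\geq0,\\
W_{ss}+W_s&=\sqrt{q/p}\;\frac{e^\tau}p\,u^2\omega_{zz},\\
2(\lambda W)_t-2\lambda^2W&=\sqrt{q/p}\;\frac{e^\tau}p\big((1-z)\omega_z-q\omega+pq\,\omega_p\big).
\end{align*}
By \eqref{eq:eta}, the terms of first order in $\eps$ cancel in
$$
C:=2\eps\big((\lambda W)_t-\lambda^2W\big)-W_{ss}-W_s=\eps^2\sqrt{q/p}\;\frac{e^\tau}p\,S.
$$

We multiply \eqref{eq:E} by $-W_s$ and integrate over $s\in[0,t]$. Put $I(t):=\int_0^tWE\,ds$. Integration by parts gives
\begin{gather*}
-\int_0^tW_sE_s\,ds\leq-W_s(t,t)+\int_0^tW_{ss}E\,ds,\\
-\int_0^tW_sA\,ds=2I,\qquad-\int_0^tW_sA_t\,ds=2I'-2\int_0^tW_tE\,ds.
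\end{gather*}
Collecting terms, and then using $0\leq E\leq e^{-\tau}$ and $|ds|=p\,dz/u$, we find
\begin{align*}
\frac2n\sqrt{\frac pq}\,v^2&\leq-W_s(t,t)-\int_0^tCE\,ds+2\eps(\lambda I)'\\
&\leq\sqrt{\frac qp}\Big(1+\eps\eta_z(0,p)+\eps^2\int_0^1\frac{S_-}u\,dz\Big)+2\eps(\lambda I)'.
\end{align*}

Next we integrate over $t\in(0,\infty)$. The last term drops out, because $0\leq\lambda I\leq\frac t2\sqrt{q/p}$ tends to zero at both ends. Since $\sqrt{q/p}\,dt=dp/\sqrt{pq}$, Lemma~\ref{lem:eta} yields
$$
\int_0^\infty\sqrt{\frac pq}\,v^2\,dt\leq\frac{\pi n}2\Big(1-\frac25\eps+\frac12\eps^2\Big)=\frac\pi2N(n).
$$
Finally, $P_tf\to\bar f$ and $\int_0^\infty\sqrt{q/p}\,dt=\pi$. So Cauchy-Schwarz gives
\[
|f(x)-\bar f|^2\leq\Big(\int_0^\infty|v|\,dt\Big)^2\leq\frac{\pi^2}2N(n)=\frac{\pi^2}4\cdot\frac{N(n)}K.\qedhere
\]
\end{proof}

\subsection{Sharpness}
Our examples are weighted paths; see \cite{HM} for a general study of their curvature. Let $V=\{0,\dots,L\}$, with rate $b_k$ from $k$ to $k+1$ and rate $a_k$ from $k$ to $k-1$. Here $a_0=b_L=0$, and all other rates are positive. Such rates always come from a graph, by setting $w(k,k+1):=m(k)b_k=m(k+1)a_{k+1}$.

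Put $D_k:=b_k+a_k$ and $r_k:=b_k-a_k$. At the vertex $k$, write $g_+:=g(k+1)-g(k)$ and $g_-:=g(k)-g(k-1)$. Terms with a vanishing rate are omitted. Expanding the definition of $\Gamma_2$, as in \cite{LY}, gives
\begin{align*}
4\Gamma_2g(x)={}&\sum_{y,z}q_{xy}q_{yz}\big(g(x)-2g(y)+g(z)\big)^2+2(\Delta g(x))^2\\
&-\sum_yq_{xy}\big(\Deg(x)+\Deg(y)\big)\big(g(y)-g(x)\big)^2.
\end{align*}
We drop the terms with $z\neq x$ and insert the identity
\begin{equation}\label{eq:identity}
(\Delta g)^2=r_k(b_kg_+^2-a_kg_-^2)+a_kb_k(g_+-g_-)^2.
\end{equation}
The result is
\begin{equation}\label{eq:path}
\begin{split}
4\Gamma_2g\geq{}&b_kg_+^2\big(D_{k+1}-D_k+2(r_k-r_{k+1})\big)\\
&+a_kg_-^2\big(D_{k-1}-D_k+2(r_{k-1}-r_k)\big)+2a_kb_k(g_+-g_-)^2.
\end{split}
\end{equation}

\begin{theorem}[Lower bounds]\label{thm:sharp}
Let $K>0$.
\begin{enumerate}
\item[(a)] For $n\geq2$, there are finite graphs satisfying $CD(K,n)$ along which $h\to0$ and $\diam_\rho\to\pi\sqrt{(n-1)/K}$.
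\item[(b)] For $n>2$ and $D\to\infty$, there are finite graphs of constant degree $D$ satisfying $CD(K,n)$ with $\diam_d\geq(1-o(1))\,\pi\sqrt{D(n-2)/(2K)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We normalize $K=n-1$ and take the chain associated with the Hahn polynomials \cite{KM},
$$
b_k:=(L-k)(k+n/2),\qquad a_k:=k(L-k+n/2).
$$
Then $D_k=2k(L-k)+nL/2$ and $r_k=n(L-2k)/2$. The two large brackets in \eqref{eq:path} equal $2(n-1)\pm4r_k/n$. By \eqref{eq:identity},
$$
\Gamma_2g\geq(n-1)\Gamma g+\frac1n(\Delta g)^2+\Big(\frac12-\frac1n\Big)a_kb_k(g_+-g_-)^2,
$$
so $CD(n-1,n)$ holds. Since $b_k\geq L$ for $k<L$, we have $h\leq\sqrt{2/L}$. The function with increments $f(k+1)-f(k)=\sqrt{2/\max(D_k,D_{k+1})}$ satisfies $\Gamma f\leq1$. Therefore
$$
\liminf_{L\to\infty}\rho(0,L)\geq\int_0^1\frac{ds}{\sqrt{s(1-s)}}=\pi.
$$
Theorem~\ref{thm:mesh} gives the matching upper bound.

(b) Let $D_k=D$ for all $k$, so that $r_0=D$ and $r_L=-D$. Let $\kappa_k$ be the smaller of $r_k-r_{k+1}$ and $r_{k-1}-r_k$. Then \eqref{eq:path} gives $\Gamma_2g\geq\kappa_k\Gamma g+\frac12a_kb_k(g_+-g_-)^2$.

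Put $\tilde g:=(b_kg_++a_kg_-)/D$. We have $\Delta g=r_k\tilde g+2a_kb_k(g_+-g_-)/D$, as well as $\tilde g^2\leq2\Gamma g/D$ and $4a_kb_k\leq D^2$. The inequality $(X+Y)^2/n\leq X^2/(n-2)+Y^2/2$ then gives
$$
\frac1n(\Delta g)^2\leq\frac{2r_k^2}{(n-2)D}\,\Gamma g+\frac12a_kb_k(g_+-g_-)^2.
$$
At the two endpoints, $(\Delta g)^2=2D\,\Gamma g$. So $CD(K,n)$ holds provided that
$$
\kappa_k\geq K+\frac{2r_k^2}{(n-2)D}\quad(0<k<L),\qquad\kappa_0,\kappa_L\geq K+\frac{2D}n.
$$
Fix a small $\delta>0$ and let $H:=\sqrt{(n-2)KD/2}$. For $0<k<L$, put
$$
r_k:=H\cot\theta_k,\qquad\theta_k:=\delta+(k-1)(1+\delta)K/H,
$$
where $L$ is maximal with $\theta_{L-1}\leq\pi-\delta$. The interior condition reads $\kappa_k\geq K/\sin^2\theta_k$. As $D\to\infty$, the interior differences of $r$ next to $k$ are $(1+\delta+o(1))K/\sin^2\theta_k$, uniformly in $k$. The first and last differences are $D-O(\sqrt D)$. So all conditions hold for large $D$. Since $L\geq(\pi-2\delta)H/((1+\delta)K)$ and $\delta$ is arbitrary, the claim follows.
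\end{proof}

\subsection{Comparison with earlier diameter bounds}
For $\nu>0$, let
$$
\Phi(\nu):=\sqrt{\frac{2D\nu}K}\,\arctan\sqrt{\frac{2D}{K\nu}}.
$$
This function is strictly increasing, and it is smaller than both $2D/K$ and $\pi\sqrt{D\nu/(2K)}$. Huang and Yang \cite[Corollary~1.11]{HY} proved $\diam_d(G)\leq\Phi(n)$, which contains the two combinatorial bounds of \cite{LMP}.

\begin{rem}
Since $1/\arctan(1/Q)<\sqrt{1+Q^2}$, Theorem~\ref{thm:comb} gives
$$
\diam_d(G)<\Phi(n-1).
$$
This improves on \cite{HY} and \cite{LMP} for all $K$, $D$ and $2\leq n<\infty$. By Theorem~\ref{thm:sharp}(b), the argument $n-1$ cannot be replaced by a number below $n-2$.
\end{rem}

For the resistance metric, \cite[Theorem~1.8]{HY} states that
$$
\rho(x,y)\leq\sqrt{\frac nK}\left(\arctan\sqrt{\frac{2\Deg(x)}{Kn}}+\arctan\sqrt{\frac{2\Deg(y)}{Kn}}\right).
$$
This is better than Theorem~\ref{thm:general} for vertices of small degree, but it does not lower the uniform constant in \eqref{eq:LMP}.

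\begin{rem}
Let $N^*(n)$ be the supremum of $K\diam_\rho(G)^2/\pi^2$ over all $K>0$ and all finite graphs satisfying $CD(K,n)$. The previously known bound was $N^*(n)\leq n$. Theorems~\ref{thm:general} and~\ref{thm:sharp} show that $N^*(n)<n$ for all $n>1$, and that
$$
n-1\leq N^*(n)\leq n-\frac45+\frac2n\qquad(n\geq5).
$$
For every $n\geq2$, Theorems~\ref{thm:mesh} and~\ref{thm:sharp} show that the optimal constant in the limit $h\sqrt K\to0$ is exactly $n-1$. We expect that $N^*(n)=n-1$ for $n\geq2$, but this remains open. So does the optimal constant for the combinatorial diameter, which lies between $n-2$ and $n-1$.
\end{rem}

\end{document}
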